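# A short proof of the Taylor–Kubo limit for non-mixing Gaussian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fannjiang and Komorowski proved that a particle in a weak, incompressible, Gaussian Markov flow with a power-law spectrum converges to Brownian motion when $\alpha+\beta<1$, although the flow has no spectral gap. Their proof uses a hierarchy of correctors, estimated with Feynman diagrams. We give a short, self-contained proof of the full theorem. Time reversal shows that the displacement contributed by any band of wave numbers is exactly the average of two Brownian motions. This gives tightness and controls the slow modes. The remaining modes need only a weak law of large numbers.

## 1. Introduction

### The theorem

Let $V:\mathbb R\times\mathbb R^d\to\mathbb R^d$ be a centered Gaussian field with covariance

$$
E[V(t,x)\otimes V(s,y)]=\int_{\mathbb R^d}\cos(k\cdot(x-y))\,e^{-\gamma(k)|t-s|}\,\hat R(k)\,dk. \tag{1}
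$$

The model of [1] is

$$
\gamma(k)=|k|^{2\beta},\qquad \hat R(k)=\frac{a(|k|)}{|k|^{2\alpha+d-2}}\Big(I-\frac{k\otimes k}{|k|^2}\Big), \tag{2}
$$

where $\alpha<1$, $\beta\ge0$, and $a\ge 0$ is continuous with compact support in $[0,\infty)$. The particle follows

$$
\dot x_\varepsilon(t)=\varepsilon^{-1}V\big(t/\varepsilon^2,x_\varepsilon(t)\big),\qquad x_\varepsilon(0)=0 .
$$

The Taylor–Kubo matrix is

$$
D=\int_0^\infty E\big[V(t,0)\otimes V(0,0)+V(0,0)\otimes V(t,0)\big]\,dt=2\int\frac{\hat R(k)}{\gamma(k)}\,dk .
$$

**Theorem** (Fannjiang–Komorowski [1]). *If $\alpha+\beta<1$, then as $\varepsilon\downarrow0$ the process $x_\varepsilon$ converges in law in $C([0,\infty);\mathbb R^d)$ to a Brownian motion with covariance matrix $D$.*

We prove the conclusion for every field (1) satisfying the following hypothesis.

**(H)** The function $\hat R$ is integrable and compactly supported, takes values in the symmetric nonnegative matrices, and satisfies $\hat R(k)k=0$. The function $\gamma$ is even and bounded on bounded sets, and it is smooth and positive away from $0$. Finally, $\int\gamma^{-1}\operatorname{tr}\hat R\,dk<\infty$.

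For (2), the last integral is a constant times $\int_0^\infty a(r)r^{1-2\alpha-2\beta}dr$. So (H) holds when $\alpha+\beta<1$.

### Previous work

For mixing fields, the diffusion limit is due to Khasminskii [7] and Kesten–Papanicolaou [8]. Their results do not cover (2) with $\beta>0$, because the relaxation rate $\gamma(k)$ vanishes as $k\to0$.

The proof in [1] expands the displacement in up to $2\lfloor\beta\rfloor+1$ correctors. Each is a sum of multiple stochastic integrals indexed by Feynman diagrams. The estimates use hypercontractivity and split into cases according to the sign of $\alpha+2\beta-2$. There is a shorter argument with one corrector, but it requires $\alpha+2\beta<2$; see [1], and [2] for flows with a mean drift. I know of no simpler proof in the literature for the full range of parameters.

For $\alpha+\beta>1$, a different scaling gives fractional Brownian motion [3]. Related limits for these flows, including homogenization with molecular diffusion, are studied in [4, 5, 6]. The introduction of [9] gives a later account of the subject.

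### What is new

The contribution is the proof. It treats all parameters at once and uses a single corrector, which is independent of $\varepsilon$. It needs no diagrams, chaos expansions, stochastic integrals, generators or martingale limit theorems. Beyond elementary facts about Gaussian variables and ordinary differential equations, it uses only Kolmogorov's continuity and tightness criteria.

The key step is Lemma 2. It bounds the contribution of the slow modes uniformly in $\varepsilon$, so we can let $\varepsilon\to0$ with a *fixed* infrared cutoff and remove the cutoff afterwards. In [1] the regularization is tied to $\varepsilon$, and the resulting divergences are the reason for the higher correctors.

Two extensions come with the proof. Hypothesis (H) requires neither isotropy nor a power law. Also, for every $\varepsilon$, the path $x_\varepsilon$ is exactly the average of two Brownian motions with covariance $D$ (Section 5).

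The ingredients have the following sources; all are proved below in the form we need.

- Lemma 1 is the classical theorem of Lumley and Port–Stone [10]; see also [11].
- The observation that the first corrector produces an exact Brownian motion is in [1].
- Cancelling a corrector by time reversal is the forward–backward idea of Lyons and Zheng [12]. For its use with non-reversible Markov processes, see [13, 14].
- Freezing the particle on blocks of time, as in Lemma 3, is the usual averaging argument [7].

## 2. Setting

Write $\|\cdot\|_p$ for the $L^p$ norm of a random vector. Put
$$\tau_{t,x}V=V(t+\cdot,x+\cdot),\qquad \mathcal F_t=\sigma\big(V(s,\cdot):s\le t\big).$$
By (1), the law of $V$ is invariant under every $\tau_{t,x}$ and under the reversal $V(t,x)\mapsto -V(-t,x)$.

**The flow.** By (H), the increments of $V$ and of its mean-square spatial derivatives have variance $O(|t-s|+|x-y|^2)$. Kolmogorov's continuity criterion therefore gives a version for which $V$ and $\nabla V$ are jointly continuous, and the supremum of $|V|$ over a unit cube has all moments. Stationarity and the Borel–Cantelli lemma then give, almost surely,
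$$\sup_{|t|\le T}|V(t,x)|\le C_T(1+|x|)\qquad\text{for all } T \text{ and } x,$$
with finite random constants $C_T$. Also $\operatorname{div}V=0$, because $\hat R(k)k=0$. Hence $\varepsilon V$ generates a global flow of diffeomorphisms, which preserve volume by Liouville's theorem.

We work in unscaled time:
$$
\dot X_t=\varepsilon V(t,X_t),\qquad X_0=0,\qquad\text{so that}\quad x_\varepsilon(t)=X_{t/\varepsilon^2}.
$$
The process $X$ is adapted to $(\mathcal F_t)$.

**Filters.** Let $\mathcal G$ be the space of even real functions in $C_c^\infty(\mathbb R^d\setminus\{0\})$. For $g\in\mathcal G$, let $V_g(t,\cdot)=\check g*V(t,\cdot)$, where the Schwartz function $\check g$ is the inverse Fourier transform of $g$. Set $V_1=V$, and extend the notation linearly to $g\in\mathbb R+\mathcal G$.

The fields $V_g$ and $\nabla V_g$ are continuous, adapted and jointly Gaussian. Filtering commutes with translations and with the reversal, and

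$$
E[V_g(t,x)\otimes V_h(s,y)]=\int g\,h\,\cos(k\cdot(x-y))\,e^{-\gamma|t-s|}\,\hat R\,dk. \tag{3}
$$

Define
$$
Y^g_t=\int_0^tV_g(s,X_s)\,ds,\qquad D_g=2\int\frac{g^2}{\gamma}\,\hat R\,dk .
$$
Thus $X=\varepsilon Y^1$ and $D=D_1$. The trajectory $X$ is always driven by the full field $V$; only the integrand is filtered.

If $g\in\mathcal G$, then $g/\gamma\in\mathcal G$, and we also define
$$
\chi=V_{g/\gamma},\qquad U=(V\cdot\nabla)\chi,\qquad
Z^g_t=\chi(t,X_t)-\chi(0,0)-\varepsilon\int_0^tU(s,X_s)\,ds .
$$
The fields $\chi$ and $U$ do not depend on $\varepsilon$, and their values have all moments.

## 3. Three lemmas

**Lemma 1.** *For each $t\ge0$, the field $\tau_{t,X_t}V$ has the same law as $V$.*

*Proof.* Let $\Phi$ be the flow map from time $0$ to time $t$. Replacing $V$ by $\tau_{0,x}V$ changes $X_t$ into $\Phi(x)-x$, and changes $\tau_{t,X_t}V$ into $\tau_{t,\Phi(x)}V$. So, for a measurable functional $F\ge0$ and a probability density $\rho$ on $\mathbb R^d$,

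$$
\begin{aligned}
EF(\tau_{t,X_t}V)&=\int E\big[F(\tau_{t,X_t}V)\,\rho(X_t+x)\big]\,dx
=E\int F(\tau_{t,\Phi(x)}V)\,\rho(\Phi(x))\,dx\\
&=E\int F(\tau_{t,y}V)\,\rho(y)\,dy=EF(V).
\end{aligned}
$$

The second and fourth equalities use stationarity. The third uses that $\Phi$ preserves volume. ∎

**Lemma 2.** *For every $g\in\mathcal G$ and $\varepsilon>0$, both $Y^g+Z^g$ and $Y^g-Z^g$ are Brownian motions with covariance $D_g$.*

*Proof.* We drop the superscript $g$.

*The plus sign.* For $0\le s<t$, consider the centered Gaussian field
$$
\xi_{s,t}(x)=\chi(t,x)-\chi(s,x)+\int_s^tV_g(r,x)\,dr .
$$
By (3), it is uncorrelated with $V(u,y)$ for all $u\le s$ and all $y$, because
$$
\frac{e^{-\gamma(t-u)}-e^{-\gamma(s-u)}}{\gamma}+\int_s^te^{-\gamma(r-u)}dr=0 .
$$
Hence the field $\xi_{s,t}$ is independent of $\mathcal F_s$.

For every $x$, the covariance matrix of $\xi_{s,t}(x)$ is $(t-s)D_g$. Indeed, by (3), $\chi(t,x)-\chi(s,x)$ is uncorrelated with $\int_s^tV_g(r,x)\,dr$, and
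$$
\frac{2(1-e^{-\gamma(t-s)})}{\gamma^2}+\int_s^t\!\!\int_s^te^{-\gamma|r-r'|}\,dr\,dr'=\frac{2(t-s)}{\gamma}.
$$

Divide $[s,t]$ into equal steps $s=t_0<\dots<t_n=t$, and set
$$
S_n=\sum_{i=0}^{n-1}\xi_{t_i,t_{i+1}}(X_{t_i}).
$$
The $i$-th term is $\mathcal F_{t_{i+1}}$-measurable. Since $X_{t_i}$ is $\mathcal F_{t_i}$-measurable, the conditional law of this term given $\mathcal F_{t_i}$ is $N(0,(t_{i+1}-t_i)D_g)$. Therefore $S_n$ has law $N(0,(t-s)D_g)$ and is independent of $\mathcal F_s$.

Apply the ordinary chain rule to $r\mapsto\chi(t_{i+1},X_r)$ on each step. The values of $\chi$ telescope, and we get
$$
S_n=\chi(t,X_t)-\chi(s,X_s)+\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}\Big[V_g(r,X_{t_i})-\varepsilon V(r,X_r)\cdot\nabla\chi(t_{i+1},X_r)\Big]dr .
$$
By continuity, $S_n\to(Y+Z)_t-(Y+Z)_s$ almost surely. So this increment also has law $N(0,(t-s)D_g)$ and is independent of $\mathcal F_s$. As $Y+Z$ is continuous, adapted and starts at $0$, it is a Brownian motion with covariance $D_g$.

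*The minus sign.* Fix $T>0$ and reverse the flow from the particle's final position:
$$
\tilde V(t,x)=-V(T-t,\,X_T+x).
$$
By Lemma 1 and reversal invariance, $\tilde V$ has the law of $V$. Mark with a tilde the objects built from $\tilde V$. For $0\le t\le T$, differentiation shows that its trajectory is $\tilde X_t=X_{T-t}-X_T$. Since $V_g$ and $\chi$ are linear in $V$, while $U$ is quadratic,
$$
(\tilde V_g,\ \tilde\chi,\ \tilde U)(t,\tilde X_t)=(-V_g,\ -\chi,\ U)(T-t,X_{T-t}).
$$
It follows that
$$
\tilde Y_t=Y_{T-t}-Y_T,\qquad \tilde Z_t=Z_T-Z_{T-t}.
$$
By the first part, $\tilde B=\tilde Y+\tilde Z$ is a Brownian motion with covariance $D_g$. So is its time reversal on $[0,T]$, which is
$$
\tilde B_{T-t}-\tilde B_T=Y_t-Z_t .
$$
Since $T$ is arbitrary, the lemma follows. ∎

**Lemma 3.** *For fixed $g\in\mathcal G$ and $t\geq0$, we have $\|\varepsilon Z^g_{t/\varepsilon^2}\|_2\to0$ as $\varepsilon\to0$.*

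*Proof.* For $L>0$, put
$$
m_\varepsilon(L)=\Big\|\frac1L\int_0^LU(s,X_s)\,ds\Big\|_2,\qquad m_0(L)=\Big\|\frac1L\int_0^LU(s,0)\,ds\Big\|_2 .
$$
Cut $[0,t/\varepsilon^2]$ into blocks of length $L$ and one shorter interval. The trajectory of the field $\tau_{r,X_r}V$ is $X_{r+\cdot}-X_r$. So, by Lemma 1, the integrals of $U(s,X_s)$ over the full blocks all have the same law. The triangle inequality and Lemma 1 give

$$
\|\varepsilon Z^g_{t/\varepsilon^2}\|_2\le 2\varepsilon\|\chi(0,0)\|_2+t\,m_\varepsilon(L)+\varepsilon^2L\,\|U(0,0)\|_2 . \tag{4}
$$

Fix $L$ and let $\varepsilon\to0$. By Gronwall's inequality, $\sup_{s\le L}|X_s|\le e^{\varepsilon LC_L}-1\to0$ almost surely. Hence the average in $m_\varepsilon(L)$ converges almost surely to the average in $m_0(L)$. It is bounded in $L^4$ by Lemma 1, so $m_\varepsilon(L)\to m_0(L)$. In view of (4), it remains to show that $m_0(L)\to0$ as $L\to\infty$.

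The $x$-gradient of (3) vanishes at $x=y$. The centered Gaussian processes $V(\cdot,0)$ and $\nabla\chi(\cdot,0)$ are therefore independent, and
$$
E[U(s,0)\cdot U(r,0)]=\sum_{j,l}E[V_j(s,0)V_l(r,0)]\;E[\partial_j\chi(s,0)\cdot\partial_l\chi(r,0)] .
$$
Both factors are bounded. The first tends to $0$ as $|s-r|\to\infty$, by (1) and dominated convergence. Averaging over $(s,r)\in[0,L]^2$ gives $m_0(L)^2\to0$. ∎

## 4. Proof of the theorem

Choose $g_n\in\mathcal G$ with $0\le g_n\le1$ and $g_n(k)=1$ for $1/n\le|k|\le n$. By (H) and dominated convergence,

$$
D_{g_n}\to D,\qquad D_{1-g_n}\to0 . \tag{5}
$$

**A bound uniform in $\varepsilon$.** A centered Gaussian vector with covariance $C$ has $L^4$ norm at most $2\sqrt{\operatorname{tr}C}$. Since
$$Y^g=\tfrac12(Y^g+Z^g)+\tfrac12(Y^g-Z^g),$$
Lemma 2 gives, for $g\in\mathcal G$,

$$
\|Y^g_t-Y^g_s\|_4\le2\sqrt{|t-s|\operatorname{tr}D_g}. \tag{6}
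$$

This bound extends to every $g\in\mathbb R+\mathcal G$. To see this, apply it to $gg_n\in\mathcal G$. We have $D_{gg_n}\le D_g$, while Lemma 1 and (3) give

$$
\|Y^g_t-Y^{gg_n}_t\|_4\le t\,\|V_{g(1-g_n)}(0,0)\|_4\longrightarrow0\qquad(n\to\infty). \tag{7}
$$

**Tightness.** Recall that $x_\varepsilon(t)=\varepsilon Y^1_{t/\varepsilon^2}$. Taking $g=1$ in (6) yields
$$
E|x_\varepsilon(t)-x_\varepsilon(s)|^4\le16(\operatorname{tr}D)^2|t-s|^2 .
$$
Since $x_\varepsilon(0)=0$, Kolmogorov's criterion shows that the laws of $x_\varepsilon$ are tight in $C([0,\infty);\mathbb R^d)$.

**The limit.** By Lemma 2 and Brownian scaling,
$$W_{\varepsilon,n}(t)=\varepsilon\,(Y^{g_n}+Z^{g_n})_{t/\varepsilon^2}$$
is a Brownian motion with covariance $D_{g_n}$, whatever the value of $\varepsilon$. Moreover,
$$
x_\varepsilon(t)-W_{\varepsilon,n}(t)=\varepsilon Y^{1-g_n}_{t/\varepsilon^2}-\varepsilon Z^{g_n}_{t/\varepsilon^2}.
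$$
Apply (6) to the first term and Lemma 3 to the second:

$$
\limsup_{\varepsilon\to0}\|x_\varepsilon(t)-W_{\varepsilon,n}(t)\|_2\le2\sqrt{t\operatorname{tr}D_{1-g_n}} . \tag{8}
$$

Let $w$ be a standard Brownian motion, and let $f$ be a bounded Lipschitz function of the values of a path at finitely many times. By (8),
$$
\limsup_{\varepsilon\to0}\big|Ef(x_\varepsilon)-Ef(D_{g_n}^{1/2}w)\big|\le C_f\sqrt{\operatorname{tr}D_{1-g_n}} .
$$
Letting $n\to\infty$ and using (5), we obtain $Ef(x_\varepsilon)\to Ef(D^{1/2}w)$. Thus the finite-dimensional distributions converge. Together with tightness, this proves the theorem. ∎

## 5. A by-product

The same argument gives more than convergence in law.

**Corollary.** *Assume (H). For every $\varepsilon>0$ there are Brownian motions $W_\varepsilon^+$ and $W^-_\varepsilon$ with covariance $D$, defined on the probability space of $V$, such that*
$$
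x_\varepsilon=\tfrac12\big(W^+_\varepsilon+W^-_\varepsilon\big).
$$
*Moreover, for all $T>0$ and $1\le p<\infty$,*
$$
E\sup_{t\le T}|x_\varepsilon(t)-W^+_\varepsilon(t)|^p\to0\qquad\text{as }\varepsilon\to0 .
$$

*Proof.* Fix $\varepsilon$. The processes $Y^g\pm Z^g$ are linear in $g$. By Lemma 2, the difference between their values at $g_n$ and $g_m$ is a Brownian motion with covariance $D_{g_n-g_m}$, which tends to $0$ as $n,m\to\infty$. So $Y^{g_n}\pm Z^{g_n}$ converge in mean square, uniformly on compact time intervals, to Brownian motions $B^\pm$ with covariance $D$. By (7), $Y^1=\frac12(B^++B^-)$. Setting $W^\pm_\varepsilon(t)=\varepsilon B^\pm_{t/\varepsilon^2}$ proves the first claim.

The process $W_\varepsilon^+-W_{\varepsilon,n}$ is a Brownian motion with covariance $D_{1-g_n}$. Hence (5) and (8) give $\|x_\varepsilon(t)-W^+_\varepsilon(t)\|_2\to0$ for each $t$. The processes $x_\varepsilon-W_\varepsilon^+=\frac12(W^-_\varepsilon-W^+_\varepsilon)$ are tight, so they tend to $0$ in probability, uniformly on $[0,T]$. Their suprema on $[0,T]$ are bounded in every $L^p$, uniformly in $\varepsilon$. The second claim follows by uniform integrability. ∎
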